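# The non-factorizable charm loop in $B\to K\ell\ell$ from kaon distribution amplitudes: twists three to five and any number of gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluon emission from the charm loop in $B\to K\ell\ell$ has been reported to vanish at twists 3 and 4 in light-cone sum rules (LCSRs) with kaon distribution amplitudes. We show that it does not. We solve the loop for any number of collinear gluons and derive the complete twist-4 sum rule, including two-gluon emission. We add the chirally enhanced twist-5 term at lowest conformal spin. A rough evaluation gives $\Delta C_9\approx-0.06-0.05\,i$, with twist 4 the largest part.

## 1 Introduction

The rare decays $B\to K^{(*)}\ell\ell$ are sensitive tests of the Standard Model (SM). Their lepton universality ratios agree with the SM, but the measured $B\to K\mu\mu$ rate at low $q^2$ lies well below the predictions (see [1] for a compilation). Interpreting this deficit requires control of the non-local charm loop, which can imitate a shift of $C_9$.

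Soft-gluon emission from the loop was estimated with $B$-meson distribution amplitudes (DAs) by KMPW [2] and GvDV [3]. Those calculations describe gluons that belong to the $B$ meson. Hard-gluon exchange was computed in QCD factorization by BFS [4] and has recently been extended [5]. Light-meson DAs were applied to the loop in $B\to V\gamma$ in [6]. For $B\to K\ell\ell$, Mahajan and Mishra [7], and Mishra [1], used kaon DAs and found zero at twists 3 and 4.

Here we replace that zero by a non-vanishing sum rule, Eq. (21). Its twist-3 kernel is a function already known from BFS. To our knowledge, three results are new:

* a closed solution for the lowest-twist emission of any number of gluons;
* the complete twist-4 term, including the four-particle operator;
* the twist-5 term at lowest conformal spin, which the mixed condensate fixes.

As in [1,7], we consider photon emission from the charm quark, at leading order in $\alpha_s$ and for a massless kaon. The dependence on $m\equiv m_c$ is exact.

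## 2 Setting up the charm loop

The relevant part of the effective Hamiltonian is

$$H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\,(C_1\mathcal O_1+C_2\mathcal O_2+C_9\mathcal O_9+\dots).$$

Here $\mathcal O_2=(\bar s\gamma^\rho P_Lc)(\bar c\gamma_\rho P_Lb)$, $\mathcal O_1$ is its colour-crossed partner, and $C_1=-0.25$, $C_2=1.01$, $C_9=4.05$. The vector lepton current multiplies $C_9\langle K|\bar s\gamma_\mu P_Lb|\bar B\rangle-16\pi^2\mathcal H_\mu/q^2$, where

$$\mathcal H_\mu=iQ_c\!\int\! d^4x\,e^{iqx}\langle K(p)|T\{\bar c\gamma_\mu c(x),(C_1\mathcal O_1+C_2\mathcal O_2)(0)\}|\bar B(p+q)\rangle .\tag{1}$$

Define $\nu=2p\cdot q=m_B^2-q^2$ and the light-like vector $n=q-q^2p/\nu$. Current conservation gives $\mathcal H_\mu\propto(p\cdot q)q_\mu-q^2p_\mu$. The loop is therefore equivalent to a shift $\Delta C_9=64\pi^2\,p\cdot\mathcal H/(\nu^2f_+)$.

Let $\pi_\mu=i\partial_\mu+gA_\mu$ and $\Sigma=\frac g2\sigma^{\mu\nu}G_{\mu\nu}$, so that $\slashed\pi^2=\pi^2+\Sigma$. The charm propagator in the gluon field is $iS$, with $S=(\slashed\pi-m)^{-1}$. Contracting the charm fields gives

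$$\Delta C_9\,f_+=\frac{4Q_c}{\nu}\langle K|\mathcal Q|\bar B\rangle,\qquad \mathcal Q=\bar s\,(C_2\mathcal K+C_1\,{\rm tr}_{\rm colour}\mathcal K)P_L\,b,\tag{2}$$

$$\frac{\nu}{16\pi^2}\,\mathcal K=2i\,\big[\langle x{=}0|\,S\,\slashed p\,e^{iqx}S\,|x{=}0\rangle\big]^{\rm rev}_{\rm odd}.\tag{3}$$

We used $\gamma^\rho P_LX\gamma_\rho P_L=-2X^{\rm rev}_{\rm odd}P_L$, where one keeps the terms with an odd number of Dirac matrices and reverses their order. A Pauli–Villars subtraction preserves the photon and gluon Ward identities. The field-independent part of $\mathcal K$ is the factorizable loop, and from now on $\Delta C_9$ denotes the remainder.

We use the gauge $n\cdot A=0$ and write $a=gA_\perp$. The projectors are $\Lambda_+=\slashed n\slashed p/\nu$ and $\Lambda_-=\slashed p\slashed n/\nu$, with $\Lambda=\Lambda_--\Lambda_+$. The good component $\Lambda_-d$ of a light quark, the field $a$ and the derivative $\partial_\perp$ each carry twist one. The bad component, $p\cdot A$ and $p\cdot\partial$ each carry twist two. A gluon with momentum $\alpha p$ is a mode $a_\alpha e^{i\alpha\nu t}$, where $t=p\cdot x/\nu$. We write $q_\alpha^2=q^2+\alpha\nu$.

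## 3 Non-factorizable charm loop

### Any number of gluons

We adapt the operator method used for plane waves in QED [8]. Take a background $a(t,x_\perp)$; the remaining field components are treated below. Then

$$\slashed\pi=\hat z\slashed n+\hat w\slashed p/\nu+\slashed\pi_\perp,\qquad \hat w=i\partial_t,$$

and $\hat z$ is conserved by the gluon field. Define

$$h=-\slashed\pi_\perp^2=\boldsymbol\pi_\perp^2-F,\qquad F=\tfrac g2\sigma_\perp^{\mu\nu}G_{\mu\nu}.$$

Since $\slashed\pi^2=\hat z\hat w-h+\slashed p\,[\hat w,\slashed a]/\nu$, the last term drops out next to $\slashed p$. Hence, exactly,

$$S\slashed p\,e^{iqx}S=(\slashed\pi+m)\,\mathsf G\,e^{iqx}\,\mathsf G\,\slashed p\,(\slashed\pi+m),\qquad \mathsf G=(\hat z\hat w-h-m^2+i0)^{-1}.\tag{4}$$

The factor $\slashed p$ also removes $\hat w$ from both numerators.

For $\hat z=z>0$, $\mathsf G$ is retarded in $t$. Its kernel is $-\frac izU(t,t')$, with $U=T\exp[-\frac iz\int_{t'}^t(h+m^2)]$. For $\hat z=-\bar z<0$ it is advanced, with kernel $-\frac i{\bar z}\bar U(t',t)$, where $\bar U$ is the anti-time-ordered exponential with $z\to\bar z$. The factor $e^{iqx}$ lowers $\hat z$ by one, so the loop closes only for $0<z<1$ and $\bar z=1-z$.

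Shifting $\pi_\perp$ by the transverse loop momentum $l$, we find that $\mathsf Ge^{iqx}\mathsf G$ in (3) becomes $\frac{i}{16\pi^2}\int d\Omega\,W(0)$, where

$$W(t')=i\int_{t'}^\infty\! dt\,e^{iq^2(t-t')}\bar U(t',t)U(t,t'),\qquad \int d\Omega=\int_0^1\frac{dz}{z\bar z}\int\frac{d^2l}{\pi}.$$

Inserting the numerators of (4), with $\hat z=-\bar z$ on the left and $\hat z=z$ on the right, gives

$$\mathcal K=2\int d\Omega\,\big[z\bar z\,\slashed n\,W^{\rm rev}+\bar z\,W\slashed\pi_\perp\Lambda_--z\,\slashed\pi_\perp W\Lambda_+\big]+\slashed p\,(\dots).\tag{5}$$

The $\slashed p$ term requires the bad component of $\bar s$. For any number of gluons it is absent at the lowest twist.

Differentiating $W$ gives

$$(i\partial_t-q^2)W+\frac1{\bar z}(h+m^2)W+\frac1zW(h+m^2)=1 .\tag{6}$$

Let $\sigma=(\mathbf l^2+m^2)/(z\bar z)$ and $D_\alpha=(\sigma-q_\alpha^2-i0)^{-1}$. For collinear gluons in the colour order $i,\dots,j$, Eq. (6) is solved by $W_\emptyset=D_0$ and

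$$W_{i..j}=-D_{i..j}\Big[\frac{v_iW_{i+1..j}+v_{i,i+1}W_{i+2..j}}{\bar z}+\frac{W_{i..j-1}v_j+W_{i..j-2}v_{j-1,j}}{z}\Big].\tag{7}$$

Here $v_i=2\,\mathbf l\cdot\mathbf a_i$, $v_{i,i+1}=-\slashed a_i\slashed a_{i+1}$, and $D_{i..j}$ has $\alpha=\alpha_i+\dots+\alpha_j$. For a single gluon the terms with $v_{i,i+1}$ and $v_{j-1,j}$ are absent.

All the resulting integrals are elementary. Put

$$\beta=\sqrt{1-4m^2/\sigma},\qquad z_\pm=\tfrac12(1\pm\beta),\qquad L=\ln(z_+/z_-).$$

After the angular average, $\int d\Omega=\int_{4m^2}^\infty d\sigma\int_{z_-}^{z_+}dz$. Each term of (5) is a product of factors $D_\alpha$ and integer powers of $z$, $\bar z$ and $\sigma$. Because $z_+z_-=m^2/\sigma$, the $z$ integral gives $R_1(\sigma)\beta+R_2(\sigma)L$, where $R_{1,2}$ are Laurent polynomials. For two or more gluons each $\sigma$ integral converges. Partial fractions reduce it to the two functions

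$$B(x)=x\!\int\!\frac{d\sigma\,\beta}{\sigma(\sigma-x)}=2-2\sqrt{\frac{4m^2}{x}-1}\,\arcsin\frac{\sqrt x}{2m},$$

$$C(x)=2x\!\int\!\frac{d\sigma\,L}{\sigma(\sigma-x)}=4\arcsin^2\frac{\sqrt x}{2m},\tag{8}$$

and to their Taylor coefficients at $x=0$.

Thus, **for any number of gluons, the lowest-twist kernel is a linear combination of $1$, $B(q_\alpha^2)$ and $C(q_\alpha^2)$ with rational coefficients.** The argument $\alpha$ is zero or a sum of consecutive gluon fractions.

### The loop through twist four

The two light quarks carry at least twist two, so we need $\mathcal K$ to second order. Introduce

$$\rho(\sigma)=\int_{z_-}^{z_+}\!dz\,\frac{\mathbf l^2}{z\bar z}=\sigma\beta-2m^2L\ \ge0,\qquad \rho'=\beta,$$

and the kernels

$$Y_a=\!\int\! d\sigma\,\rho\,D_0^2D_\alpha,\qquad Y_b=\!\int\! d\sigma\,\rho\,D_0D_\alpha^2,\qquad V=\!\int\! d\sigma\,\rho\,D_0D_1D_2D_{12}(D_0+D_{12}).\tag{9}$$

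They are divided differences of $Y(x)=xB(x)-m^2C(x)$, which obeys ${\rm Im}\,Y=\pi\rho$ and $Y'=B-1$. Explicitly,

$$Y_a=\frac{Y(q_\alpha^2)-Y(q^2)-\alpha\nu Y'(q^2)}{(\alpha\nu)^2},\qquad Y_a+Y_b=\frac{B(q_\alpha^2)-B(q^2)}{\alpha\nu},$$

$$V=Y[q^2,q^2,q_1^2,q_2^2,q_{12}^2]+Y[q^2,q_1^2,q_2^2,q_{12}^2,q_{12}^2].$$

*First order.* Rotational invariance leaves only the transverse terms of (5). With $W_\alpha=-2D_0D_\alpha\,\mathbf l\cdot\mathbf a_\alpha/(z\bar z)$ and the symmetry $z\leftrightarrow\bar z$, they give

$$\slashed a_\alpha\Lambda\int d\sigma\,(\rho'D_0-\rho D_0D_\alpha)=\slashed a_\alpha\Lambda\,(1-\alpha\nu Y_a).$$

The $1$ is the surface term of an integration by parts. It is independent of $m$ and is cancelled by the regulator.

*Second order.* Rotational invariance now leaves only the $\slashed n$ and $\slashed p$ terms. The latter start at twist five.

Terms linear in $\partial_\perp\!\cdot a$ or in $p\cdot A$ are absent from the $\slashed n$ term. For the vector charm current this follows from Furry's theorem. For the axial current, the coefficient of $\slashed n$ is odd under a reflection of the transverse plane, whereas these two operators are even. A derivative $p\cdot\partial$ acting on $a$ is of third order. The restricted background is therefore sufficient, and no four-quark operator arises from the gluon equation of motion.

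After averaging over angles and symmetrizing in $z\leftrightarrow\bar z$, Eqs. (6) and (7) give

$$z\bar z\,W\ \to\ D_0D_\alpha F_\alpha+\mathbf a_1\!\cdot\mathbf a_2\,D_0D_{12}\Big[\frac{\mathbf l^2}{z\bar z}(D_1+D_2)-1\Big].$$

The commutator part of $v_{12}$ is contained in $F$, and $F^{\rm rev}=-F$. The coefficient of $F_\alpha$ integrates to $Y_a+Y_b$. That of $\mathbf a_1\cdot\mathbf a_2$ integrates to

$$\int d\sigma\,\rho\,D_0D_{12}(D_1+D_2-D_0-D_{12})=-\alpha_1\alpha_2\nu^2V.\tag{10}$$

In the last step we used $q_1^2+q_2^2=q^2+q_{12}^2$ and $q_1^2q_2^2-q^2q_{12}^2=\alpha_1\alpha_2\nu^2$.

Each $a_\alpha$ now appears in the combination $\mathcal G_\alpha=\alpha\nu\,a_\alpha$, which is a mode of the field strength $-2ig\,n^\lambda G_{\lambda\perp}$. The complete result through twist four is

$$\mathcal K=-\!\int\! d\alpha\,\big[Y_a\,\slashed{\mathcal G}_\alpha\Lambda+2(Y_a+Y_b)\,\slashed nF_\alpha\big]-2\slashed n\!\int\! d\alpha_1d\alpha_2\,V\,\boldsymbol{\mathcal G}_{\alpha_1}\!\cdot\boldsymbol{\mathcal G}_{\alpha_2}.\tag{11}$$

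It is gauge invariant once the Wilson lines along $n$ are restored.

Two known results check the kernels. First, $4m_B^2Y_a$ equals the function $t_\parallel$ in Eq. (28) of BFS [4]. Second, for $\alpha_2=-\alpha_1$ the absorptive part of (10) is $\pi\rho(q_1^2)/(q_1^2-q^2)^2$. This has the form of the longitudinal heavy-quark coefficient function of deep inelastic scattering, Eq. (25) of [9], where the colour-singlet box is also studied off-forward.

For twist five we need the one-gluon term in covariant form. For an on-shell gluon of momentum $k$, the one-loop triangle has two structures [10]. One is the photon source current contracted with $\tilde G$. The other is $Q=q+k$ times the pseudoscalar product of the two field strengths.

Put $e=n-q^2p/\nu$, and define the colour matrix $f$ by $\slashed nFP_L=f\slashed nP_L$. The identity $\frac12\{\slashed n,\Sigma\}=\slashed nF+\frac12\slashed{\mathcal G}\Lambda$ holds to second order, so matching to (11) fixes both coefficients:

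$$\mathcal KP_L=-\big[Y_a\{\slashed e,\Sigma\}+2Y_b\,\slashed Q\,f\big]P_L .\tag{12}$$

As a check, replace $\gamma^\rho P_L$ in (12) by $Q^\rho$. Integrating by parts and using $\sigma\rho'-\rho=2m^2L$, we obtain

$$-2f\,(q^2Y_a+q_\alpha^2Y_b)=2f\Big[1-m^2\,\frac{C(q_\alpha^2)-C(q^2)}{\alpha\nu}\Big].$$

This is the anomaly plus the pseudoscalar triangle, as the axial Ward identity requires.

### The correlator at twists three and four

We interpolate the $B$ meson by $j_5=m_b\bar b\,i\gamma_5d$, where $d$ is the spectator, and consider

$$\Pi(P^2)=i\!\int\! d^4y\,e^{-iPy}\langle K|T\{\mathcal Q(0),j_5(y)\}|0\rangle=\frac{f_Bm_B^2\,\langle K|\mathcal Q|\bar B\rangle}{m_B^2-P^2}+\dots\tag{13}$$

We take $P=n+P^2p/\nu$. The auxiliary momentum $P-p-q$ enters at the weak vertex and vanishes on the pole. Following [11], it separates the dispersion variable from the invariants of the loop. The loop is continued to $(p+q)^2=m_B^2+i0$.

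The first-order correction to the $b$ propagator is proportional to $\slashed p\,\slashed{\mathcal G}$ and annihilates the good component of $d$. Through twist four the free propagator therefore suffices:

$$\Pi=m_bC_2\int\mathcal D\alpha\,\frac{\mathcal N}{s_B-P^2},\qquad s_B=m_b^2+\alpha_d\nu,$$

$$\mathcal N=i\,\langle K|\bar s\,\big(\mathcal K+\tfrac{C_1}{C_2}{\rm tr}\,\mathcal K\big)\big(\slashed PP_R-m_bP_L\big)d|0\rangle .\tag{14}$$

The fields carry fixed momentum fractions, which sum to one under $\mathcal D\alpha$. The spectator momentum drops out of the numerator by the Dirac equation. By rotational invariance, the $P_R$ term contains only odd twists and the $P_L$ term only even twists.

With $\langle K|\bar s\gamma_\mu\gamma_5d|0\rangle=-if_Kp_\mu$, the required matrix elements are

$$\begin{aligned}
-i\langle K|\bar s\,\slashed{\mathcal G}\slashed nP_Rd|0\rangle&=\tfrac12\nu^2f_{3K}\Phi_3,\\
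-i\langle K|\bar s\,\slashed{\mathcal G}\Lambda P_Ld|0\rangle&=\nu f_K\tilde\varphi_\perp,\\
-i\langle K|\bar s\,\slashed nFP_Ld|0\rangle&=-\tfrac14\nu f_K\tilde\varphi_\parallel,\\
-i\langle K|\bar s\,\slashed n\big(\boldsymbol{\mathcal G}_1\!\cdot\boldsymbol{\mathcal G}_2+\tfrac{C_1}{C_2}{\rm tr}\,\boldsymbol{\mathcal G}_1\!\cdot\boldsymbol{\mathcal G}_2\big)P_Ld|0\rangle&=\tfrac14\nu^3f_K\Phi_{gg}.
\end{aligned}\tag{15}$$

The first three are the standard DAs, Eqs. (36) and (38) of [12]. The last line defines a four-particle DA. At lowest conformal spin [12,13],

$$\Phi_3=360\,\alpha_s\alpha_d\alpha_g^2,\qquad \tilde\varphi_\perp=10\,\delta^2\alpha_g^2(1-\alpha_g),\qquad \tilde\varphi_\parallel=-40\,\delta^2\alpha_s\alpha_d\alpha_g .\tag{16}$$

Here $\delta^2>0$ is the ratio $\langle K|\bar s\slashed n\Sigma P_Ld|0\rangle/\langle K|\bar s\slashed nP_Ld|0\rangle$ of local matrix elements.

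Insert (11) into (14). At twist three $\slashed P\to\slashed n$, and $\Lambda\slashed n=-\slashed n$. We obtain $\mathcal N=-\nu(R_3+R_4+R_{gg})$, with

$$\begin{aligned}
R_3&=\tfrac12\nu f_{3K}\,Y_a\Phi_3,\\
R_4&=m_bf_K\big[Y_a\tilde\varphi_\perp-\tfrac12(Y_a+Y_b)\tilde\varphi_\parallel\big],\\
R_{gg}&=\tfrac12m_bf_K\nu^2\,V\Phi_{gg}.
\end{aligned}\tag{17}$$

The one-gluon kernels are evaluated at $\alpha=\alpha_g$. For $q^2<4m^2$, the functions $Y_a$, $Y_b$ and $\alpha_1\alpha_2V$ are bounded. The convolutions therefore converge, also across the $c\bar c$ threshold.

### Twist five

The twist-5 term is enhanced by $\mu_K=m_K^2/(m_s+m_d)$, just as twist three is in the sum rule for $f_+$. We compute its lowest conformal partial wave, $J=5/2$, using the spinor classification of [14].

This wave is normalized by local operators of dimension five. Operators with more fields, or with transverse derivatives that the equations of motion cannot remove, start at $J=7/2$. We may therefore use (12), with on-shell partons and a free $b$ propagator.

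The local operator $\bar s_LG_{\mu\nu}d_R$ has two invariant matrix elements. One is $f_{3K}$, whose tensor structure has no twist-5 component when $p^2=0$. The other is the scalar, which the soft-kaon theorem fixes:

$$i\langle K|\bar s\,\Sigma P_Rd|0\rangle=\tfrac14m_0^2f_K\mu_K,\qquad m_0^2=2\langle\bar q\Sigma q\rangle/\langle\bar qq\rangle .\tag{18}$$

It involves only the part of the gluon field with the same chirality as the quarks, $\Sigma=\kappa|g\rangle\langle g|$. For this part, $f=\kappa\langle g|\slashed n\slashed p|g\rangle/(2\nu)$.

Write the parton spinors as $|i\rangle=\sqrt{\alpha_i}\,(|p\rangle+\theta_i|n\rangle)$, with $\langle pn\rangle=1$. The $\theta_i$ are complex transverse velocities. At twist five, zero total helicity requires two factors of $\theta$ and none of $\bar\theta$. The kernels and the $b$ propagator depend only on products $\theta\bar\theta$, so they keep their collinear values.

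We use $\slashed p\slashed n|p\rangle=\nu|p\rangle$, $\slashed n\slashed p|n\rangle=\nu|n\rangle$ and $\slashed k\slashed P|d\rangle=\nu\sqrt{\alpha_g\alpha_d}\,|g\rangle$. With $\kappa'=\kappa\sqrt{\alpha_s\alpha_d}\,\alpha_g$, this gives

$$\bar s\,\Sigma P_Rd=\kappa'(\theta_g-\theta_s)(\theta_d-\theta_g),$$

$$\bar s\,\mathcal KP_L\slashed Pd=-\kappa'\Big\{Y_a(\theta_g-\theta_s)(P^2\theta_d+q^2\theta_g)+Y_b\,\theta_g\big[P^2\theta_d-q^2\theta_s+\alpha_g\nu(\theta_g-\theta_s)\big]\Big\}.\tag{19}$$

Each monomial in $\theta$ is one spinor component of the light-ray operator $\psi_aG_{bc}\psi_d$. Its lowest wave is proportional to $\prod_i\alpha_i^{2j_i-1}$. Each factor $\theta_i$ lowers $j_i$ by $1/2$, starting from $(j_s,j_d,j_g)=(1,1,\frac32)$.

The local matrix element is proportional to $\epsilon_{ab}\epsilon_{cd}+\epsilon_{ac}\epsilon_{bd}$. This fixes the integrals of the four components below in the ratio $-2:1:1:-2$. Therefore

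$$i\kappa'\{\theta_s\theta_d,\ \theta_s\theta_g,\ \theta_d\theta_g,\ \theta_g^2\}\ \to\ m_0^2f_K\mu_K\,\{-\alpha_g^2,\ \alpha_d\alpha_g,\ \alpha_s\alpha_g,\ -2\alpha_s\alpha_d\}.$$

The overall constant follows from (18), because $\int\mathcal D\alpha\,(\alpha_g+2\alpha_s\alpha_d)=1/4$.

As a check, set $P=p+q$. The coefficient of $Y_b$ then becomes $(P^2-\alpha_d\nu)\,\alpha_g(\alpha_s-\alpha_d)$. It is proportional to the squared $b$-quark momentum, as the Dirac equation requires.

In the spectral density, $P^2$ is replaced by $s_B$. We obtain $\mathcal N=-\nu R_5$, where $\bar\alpha_d=1-\alpha_d$ and

$$R_5=\frac{m_0^2f_K\mu_K}{\nu}\Big\{Y_a\big[s_B\alpha_g\bar\alpha_d-q^2\alpha_d(2\alpha_s+\alpha_g)\big]+Y_b\,\alpha_g\big[m_b^2\alpha_s-\alpha_d(q^2+\bar\alpha_d\nu)\big]\Big\}.\tag{20}$$

### The sum rule

A Borel transformation of (13) and (14), with quark–hadron duality above a threshold $s_0$, gives our main result:

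$$\boxed{\ \Delta C_9(q^2)=-\frac{4Q_cC_2\,m_b}{f_Bm_B^2\,f_+(q^2)}\int\mathcal D\alpha\;\theta(s_0-s_B)\,e^{(m_B^2-s_B)/M^2}\,\big(R_3+R_4+R_{gg}+R_5\big)\ }\tag{21}$$

**The twist-3 and twist-4 terms do not vanish.** For $q^2<4m^2<q_\alpha^2$,

$${\rm Im}\,Y_a=\frac{\pi\rho(q_\alpha^2)}{(\alpha\nu)^2}>0,\qquad {\rm Im}\,(Y_a+Y_b)=\frac{\pi\beta(q_\alpha^2)}{\alpha\nu}>0 .$$

Both imaginary parts are zero below threshold. The DAs $\Phi_3$, $\tilde\varphi_\perp$ and $-\tilde\varphi_\parallel$ in (16) are positive. Hence $R_3$ and $R_4$ each give a strictly negative ${\rm Im}\,\Delta C_9$, for any $M^2$ and any $s_0>m_b^2$.

The difference from [1,7] can be located. Equations (10) and (13) of [7] retain the operators $\bar s\sigma_{\rho\eta}\gamma_5Gd$ and $\bar s\gamma_\rho\gamma_5Gd$. These come from the vector $b\to s$ current. Its product with the axial charm current is parity odd and indeed cannot mediate $B\to K\gamma^*$. The axial $b\to s$ current gives the same operators without $\gamma_5$. Their kaon matrix elements contain a second Levi-Civita tensor, and they produce $R_3$ and $R_4$.

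Equation (11) also applies to a longitudinal $K^*$. At twist three, $\Phi_3$ is replaced by the chiral-odd DA $\mathcal T\propto\alpha_s\alpha_d(\alpha_s-\alpha_d)\alpha_g^2$ [15]. The weight in (21) decreases with $\alpha_d$, so the integral at fixed $\alpha_g$ has a definite sign. The twist-3 term reported to vanish for $B\to K^*$ is therefore also non-zero.

For $m_b\to\infty$ at fixed $m/m_b$, the threshold restricts $\alpha_d$ to order $1/m_b$. The DA $\Phi_3$ vanishes at $\alpha_d=0$, whereas $\tilde\varphi_\perp$ does not. As a result, **$R_3$ and the $\tilde\varphi_\perp$ part of $R_4$ both contribute to $\Delta C_9$ at order $1/m_b$.** The remaining terms are of order $1/m_b^2$, given the conformal endpoint behaviour $\Phi_{gg}\propto\alpha_d$.

### Size of the effect

We evaluate (21) by hand at one simple point: $q^2=0$, $M^2\to\infty$, $m=m_B/4=1.32$ GeV and $m_b=4.5$ GeV. We take $\alpha_d<1/2$, corresponding to $s_0\simeq34\ {\rm GeV}^2$, and use the DAs (16). We omit $R_{gg}$, whose DA starts at conformal spin 5 and is unknown.

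Let $B_k(y)$ be the $k$-fold integral of $B$ from zero in the variable $y=x/m^2$. These functions are elementary, and

$$\begin{aligned}
m^2\!\int\!\mathcal D\alpha\,\frac{2R_3}{\nu f_{3K}}&=\frac{360}{16^6}\big[B_5(16)-B_5(8)-8B_4(8)\big]=0.103+0.068\,i,\\
m^2\!\int\!\mathcal D\alpha\,\frac{R_4}{m_bf_K\delta^2}&=\frac{40}{16^5}\big[B_4(16)-B_4(8)-6B_3(8)\big]=0.058+0.052\,i,\\
m^2\!\int\!\mathcal D\alpha\,\frac{R_5}{m_0^2f_K\mu_K}&=\frac{2m_b^2}{16^4m_B^2}\big[B_3(16)-B_3(8)\big]+r\simeq0.012+0.010\,i .
\end{aligned}$$

The remainder $r\simeq0.002-0.001\,i$ comes from the terms of (20) without $m_b^2$ and was obtained with Simpson's rule.

As representative inputs we take $f_K=0.156$ GeV, $f_B=0.19$ GeV, $f_+(0)=0.33$ and $m_0^2\mu_K=1.5\ {\rm GeV}^3$, together with $f_{3K}=0.0033\ {\rm GeV}^2$ and $\delta^2=0.17\ {\rm GeV}^2$ [13]. The contributions are:

| | twist 3 | twist 4 | twist 5 | sum |
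|---|---|---|---|---|
| $-\Delta C_9(0)$ | $0.019+0.013\,i$ | $0.028+0.025\,i$ | $0.011+0.009\,i$ | $0.06+0.05\,i$ |

These numbers indicate the size and phase of the effect. They do not replace an error analysis.

## 4 Summary and Discussion

The non-factorizable charm loop in $B\to K\ell\ell$ does not vanish in LCSRs with kaon DAs. Equations (5) and (7) give its lowest-twist kernels for any number of gluons in terms of two elementary functions. Equation (21) is complete through twist four and includes the lowest conformal wave at twist five. Twist three supplies only about a third of the estimated total, so the higher terms are needed.

The result rests on the usual duality assumptions, both in the $B$ channel and in the continuation of the loop above the $c\bar c$ threshold. We have not computed radiative corrections (including hard spectator scattering), kaon-mass effects, higher waves at twist five, twist six, or the transverse $K^*$ amplitudes. The two-gluon term has a known kernel but an unknown DA.

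The gluons considered here carry a finite fraction of the kaon momentum, so the result need not agree with the $B$-meson DA estimates [2,3]. The estimated shift is about 2% of $C_9$ in modulus and has a large strong phase. It is far smaller than the shift of order $-1$ suggested by the data.
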